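\documentclass[peerreview]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{Entanglement Conversion Under Source Uncertainty\\ and the Power of Catalysts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Several parties share many copies of a quantum system. They know only that a few copies picked at random look like independent copies of a state $\sigma$; the correlations are otherwise arbitrary. One protocol is shown to turn every such source into independent copies of $\sigma$, with vanishing error in trace norm, using local operations, classical communication, and a sublinear number of transmitted qubits. It follows that neither a correlated catalyst nor a marginal error criterion can raise the asymptotic rate of conversion from a distillable state to any other state, pure or mixed, for any number of parties. In particular, catalytic convertibility of a distillable state is equivalent to asymptotic reducibility in its original sense. For undistillable initial states, the equality of rates holds when sublinear quantum communication is allowed. Families of small radius and arbitrarily varying sources are treated as examples.
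\end{abstract}

\section{Introduction}

Let $\rho$ and $\sigma$ be states of finite-dimensional systems shared among distant parties. Suppose that the parties hold $n$ independent copies of $\rho$. Using local operations and classical communication (LOCC), they wish to obtain as many independent copies of $\sigma$ as they can, with an error in trace norm that vanishes as $n\to\infty$. The best yield per copy is the conversion rate $R(\rho\to\sigma)$. When it is at least 1, $\rho$ is said to be \emph{asymptotically reducible} to $\sigma$ \cite{BPRST}.

Our goal is to decide whether a catalyst can raise this rate. A catalyst is an auxiliary shared state that is lent to the parties and must be handed back unchanged \cite{JP}. We allow it to end up correlated with the output.

To see the difficulty, suppose that Alice and Bob own a catalyst with which they can turn one copy of $\rho$ into one copy of $\sigma$. They can use it over and over, so its price is negligible. Each output is then in the state $\sigma$. But all outputs have interacted with the same catalyst, and their joint state may be nearly orthogonal to $\sigma^{\otimes n}$. Can Alice and Bob remove these correlations without giving up a constant fraction of the copies? Do they need to know what the correlations are? We show that they can, and that they need not know.

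Kondra, Datta, and Streltsov \cite{KDS}, building on Duan \emph{et al.} \cite{Duan}, showed that asymptotic reducibility implies catalytic convertibility; see also \cite{DKMS}. They proved the converse for pure bipartite states. Ganardi, Kondra, and Streltsov \cite{GKS} singled out the converse in general as an open question. They answered it for distillable states after weakening reducibility to \emph{marginal} reducibility, in which each output copy is close to $\sigma$ but the copies may be correlated. Lami, Regula, and Streltsov \cite{LRS} asked whether a correlated catalyst improves the rate of any transformation at all. Recently Ao, Philip, and Streltsov \cite{APS} extended the equivalence of catalytic and marginal transformations to a wide class of resource theories. For pure bipartite targets, \cite{GKS} and \cite{APS} recover the ordinary rate. For mixed targets, they do not identify the marginal rate with $R(\rho\to\sigma)$.

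We make this identification. Let $R^*$ be the rate when both a correlated catalyst and the marginal criterion are allowed. We show that
\[
R^*(\rho\to\sigma)=R(\rho\to\sigma)
\]
for every distillable $\rho$, every $\sigma$, and any number of parties. Distillability serves only to pay for the transmission of $o(n)$ qubits. If that much quantum communication is granted, as in the LOCCq model of \cite{BPRST}, the equality holds for all states.

Our plan has a parallel in Sundaresan's work on guessing under source uncertainty \cite{Sun}. A guesser who knows only a family containing the source plays one strategy, matched to the \emph{center} of the family, and the penalty is governed by a divergence \emph{radius}. For an arbitrarily varying source with a known type of state sequence, Sundaresan found that the center is the average over all permutations, and that this center is dominated by a polynomial multiple of a memoryless source.

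We regard the correlations left by a catalyst as source uncertainty. The parties can move physically to the center by permuting their copies at random. The divergence that remains between the center and $\sigma^{\otimes N}$ then controls the cost of one protocol designed for $\sigma$. There is a difference from guessing, however. A guesser can ignore a logarithmic redundancy, while a conversion protocol cannot, because the trace distance may still be near its maximum. We therefore have to erase the redundancy. It resides in a few collective variables, namely the type and its off-diagonal counterparts, and we show that these can be overwritten with little communication.

The sources that we handle are known as \emph{weakly almost i.i.d.}\ sources. The robustness of individual tasks to these and to more restricted deviations from independence has been studied in \cite{MSR}, \cite{GDDL}, \cite{Datta}, and \cite{Rizzo}. Our protocol converts the source itself into a memoryless one, after which any protocol for the memoryless source can be run.

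Several of our tools are borrowed. That collective observables behave like harmonic oscillators is the basis of quantum local asymptotic normality \cite{KG}, and their transfer to a field by an interaction appears in \cite{GJK}. Turning a query algorithm into a communication protocol is due to Buhrman, Cleve, and Wigderson \cite{BCW}. Smearing a type by padding and permuting is akin to Lami's blurring \cite{Lami}.

The paper is arranged as follows. Section \ref{sec:center} introduces the center and the redundancy of a source. Section \ref{sec:problem} states the decorrelation theorem and derives the results on catalysts from it. Section \ref{sec:collective} collects facts on collective observables. Section \ref{sec:reset} shows how to overwrite them, and Section \ref{sec:stitch} completes the proof of the decorrelation theorem. Section \ref{sec:examples} has two examples, and Section \ref{sec:conclusion} some closing remarks.

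\section{Center and redundancy of a correlated source}
\label{sec:center}

There are $s$ parties. One \emph{copy} is a system with a finite-dimensional Hilbert space $\mathcal H=\mathcal H_1\otimes\cdots\otimes\mathcal H_s$, and $\sigma$ is a state on $\mathcal H$. A \emph{source} is a state $\mu$ on $\mathcal H^{\otimes N}$. Logarithms are natural, $S$ is the von Neumann entropy, and $D$ is the relative entropy.

Let $\mu^\pi$ be obtained from $\mu$ by applying the permutation $\pi$ to the copies, and let $\bar\mu$ be the average of $\mu^\pi$ over all $\pi$. The following standard identity is the counterpart, for relative entropy, of the description of the center of an arbitrarily varying source in \cite{Sun}.

\begin{proposition}(\emph{Center of an orbit})
For every state $\xi$ on $\mathcal H^{\otimes N}$,
\[
\frac1{N!}\sum_\pi D(\mu^\pi\|\xi)=D(\mu\|\bar\mu)+D(\bar\mu\|\xi).
\]
Hence $\bar\mu$ is the unique minimizer of $\max_\pi D(\mu^\pi\|\xi)$. \hfill$\Box$
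\end{proposition}

\begin{IEEEproof}
By invariance, $\Tr\mu\log\bar\mu=\Tr\bar\mu\log\bar\mu$, so both sides equal $-S(\mu)-\Tr\bar\mu\log\xi$. At $\xi=\bar\mu$, all terms of the sum are equal.
\end{IEEEproof}

The parties can pass from $\mu$ to $\bar\mu$ using only shared randomness. We measure what remains in two ways. Let $\bar\mu^{(k)}$ be the marginal of $\bar\mu$ on $k$ copies.

\begin{definition}
The \emph{redundancy} and the \emph{mismatch of order $k$} of $\mu$ with respect to $\sigma$ are
\[
L(\mu,\sigma)=D(\bar\mu\|\sigma^{\otimes N}),\qquad
\varepsilon_k(\mu,\sigma)=\|\bar\mu^{(k)}-\sigma^{\otimes k}\|_1 .
\]
The \emph{radius} about $\sigma$ of a set $\mathbb T$ of sources is $\sup_{\mu\in\mathbb T}L(\mu,\sigma)$.
\end{definition}

A sequence of sources is weakly almost i.i.d.\ if $\varepsilon_k\to0$ for each fixed $k$. For $\sigma$ of full rank, we will see in Section \ref{sec:examples} that this is the same as $L=o(N)$. The mismatch has the advantage of staying finite when $\sigma$ has a kernel.

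\begin{proposition}
\label{prop:mismatch}
Let $1\le k\le N$.
\begin{enumerate}
\item $\varepsilon_k(\mu,\sigma)\le2\sqrt{kL(\mu,\sigma)/N}$.
\item Let $\mu=\beta^{\otimes b}$, where every single-copy marginal of the source $\beta$ is within $\eta$ of $\sigma$ in trace norm. Then $\varepsilon_k(\mu,\sigma)\le k\eta+k^2/b$. \hfill$\Box$
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
1) Relative entropy with respect to a product state is superadditive. Thus $L(\mu,\sigma)\ge\lfloor N/k\rfloor D(\bar\mu^{(k)}\|\sigma^{\otimes k})$. Now use $\lfloor N/k\rfloor\ge N/(2k)$ and Pinsker's inequality.

2) The state $\bar\mu^{(k)}$ is that of $k$ distinct copies picked at random. They come from distinct factors $\beta$, except with probability at most $k^2/(2b)$. Given that they do, their positions within the factors are independent and uniform. Their state is then $(\bar\beta^{(1)})^{\otimes k}$, which is within $k\eta$ of $\sigma^{\otimes k}$.
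\end{IEEEproof}

\emph{Remark}: Let $\mu$ be a product of states from a list of $a$ states, and let $\sigma$ be the average of its $N$ factors. The type-counting bound used in \cite{Sun} gives $\bar\mu\le(N+1)^a\sigma^{\otimes N}$, so that $L(\mu,\sigma)\le a\log(N+1)$. Yet if the factors are two orthogonal states in equal numbers, $\|\bar\mu-\sigma^{\otimes N}\|_1\to2$. Moving to the center is therefore not enough.

\section{Problem statement}
\label{sec:problem}

A \emph{protocol} is an LOCC procedure in which qubits may also be sent to and from party 1. The number of qubits sent may depend on the public transcript. Its largest value is the \emph{cost}, and its mean on a given input is the \emph{expected cost}. As usual, the output is the state averaged over transcripts. Party 1 can prepare any state on $\ell$ copies and distribute it at a cost of at most $c_0\ell$, where $c_0$ depends only on the local dimensions.

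The rate $R(\rho\to\sigma)$ is the supremum of those $r$ for which there are LOCC protocols $\Lambda_n$ with
\[
\|\Lambda_n(\rho^{\otimes n})-\sigma^{\otimes\lfloor rn\rfloor}\|_1\to0 .
\]
The rate $R_q(\rho\to\sigma)$ is defined in the same way, with protocols of cost $o(n)$. We call $\rho$ \emph{distillable} if it can be converted by LOCC, at a positive rate, into Bell pairs between party 1 and each of the other parties.

\begin{definition}
A number $r>0$ is \emph{admissible} if for every $\eta>0$ there are integers $n\ge1$ and $m\ge rn$, a state $\tau$ of a finite-dimensional shared system $C$, and a protocol of cost at most $\eta n$ with the following property. The protocol maps $\rho^{\otimes n}\otimes\tau$ to a state on $\mathcal H^{\otimes m}\otimes C$ whose marginal on $C$ is $\tau$, and whose marginal on each of the $m$ copies is within $\eta$ of $\sigma$ in trace norm. We write $R^*(\rho\to\sigma)$ for the supremum of the admissible numbers, taken to be 0 if there are none.
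\end{definition}

Clearly $R\le R_q\le R^*$. The marginal, catalytic, and correlated-catalytic LOCC rates of \cite{GKS} and \cite{LRS} also lie between $R$ and $R^*$, since each permits only some of the freedoms in this definition. To bound $R^*$ from above we need the following theorem.

\begin{thm}(\emph{Decorrelation under uncertainty})
\label{thm:decor}
For every state $\sigma$ and every $\delta>0$, there exist $k$, $\varepsilon>0$, and $N_0$ with the following property. For each $N\ge N_0$ there is a protocol $\Lambda_N$ of cost at most $\delta N$ such that
\[
\|\Lambda_N(\mu)-\sigma^{\otimes N}\|_1\le\delta
\]
for every source $\mu$ on $N$ copies with $\varepsilon_k(\mu,\sigma)\le\varepsilon$. \hfill$\Box$
\end{thm}

We prove this in Sections \ref{sec:collective} to \ref{sec:stitch}. Our main result follows from it.

\begin{thm}(\emph{Catalysts do not raise rates})
\label{thm:main}
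For all states $\rho$ and $\sigma$,
\[
R^*(\rho\to\sigma)=R_q(\rho\to\sigma).
\]
If $\rho$ is distillable, both are equal to $R(\rho\to\sigma)$. \hfill$\Box$
\end{thm}

\begin{IEEEproof}
Let $r$ be admissible. For each $j\ge1$, take $n_j$, $m_j$, $\tau_j$, and a protocol corresponding to $\eta=1/j$. By discarding outputs we may assume $m_j=\lceil rn_j\rceil$. Party 1 can prepare and distribute $\tau_j$ at some finite cost $c_j$.

As in \cite{GKS}, we reuse the catalyst. Fix a positive integer $v_j\ge jc_j$. A \emph{batch} consists of distributing $\tau_j$, running the protocol $v_j$ times in succession on fresh copies of $\rho$, and discarding $C$. Before each run, $C$ has marginal $\tau_j$ and is independent of the fresh copies. Every output copy is therefore within $1/j$ of $\sigma$. A batch costs at most $2/j$ per input copy.

Given $n$ copies of $\rho$, let $j=j(n)$ tend to infinity slowly enough that $v_jn_j\le\sqrt n$. Run $b=\lfloor n/(v_jn_j)\rfloor$ independent batches. This costs $o(n)$ and yields a source $\mu$ on $N$ copies, where
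\[
r(n-\sqrt n)\le N\le(r+1)n .
\]
By Proposition \ref{prop:mismatch}, $\varepsilon_k(\mu,\sigma)\le k/j+k^2/b\to0$ for each fixed $k$. So for any $\delta>0$ and all large $n$, Theorem \ref{thm:decor} converts $\mu$ to $\sigma^{\otimes N}$ with error at most $\delta$ and cost at most $\delta(r+1)n$. Letting $\delta$ decrease slowly with $n$ gives $R_q\ge r$. This proves the first statement.

If $\rho$ is distillable, $o(n)$ further copies of $\rho$ supply, with vanishing error, the Bell pairs needed to teleport $o(n)$ qubits. Hence $R=R_q$.
\end{IEEEproof}

Following \cite{GKS}, we say that $\rho$ is converted to $\sigma$ by \emph{correlated catalysis} if, for every $\eta>0$, there are a catalyst $\tau$ and an LOCC protocol that maps $\rho\otimes\tau$ to a state with marginal $\tau$ on the catalyst and marginal within $\eta$ of $\sigma$ on the system.

\begin{corollary}(\emph{Catalysis and reducibility})
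Let $\rho$ be distillable. Then $\rho$ can be converted to $\sigma$ by correlated catalysis if and only if $R(\rho\to\sigma)\ge1$. \hfill$\Box$
\end{corollary}

\begin{IEEEproof}
The ``if'' part is the known result of \cite{KDS} and \cite{DKMS}. Conversely, correlated catalysis makes $r=1$ admissible with $n=m=1$, and Theorem \ref{thm:main} applies.
\end{IEEEproof}

\emph{Remarks}: 1) Theorem \ref{thm:main} holds, with the same proof, when LOCC is replaced by a larger class of operations closed under composition and tensor products. For example, every bipartite state with non-positive partial transpose is distillable by completely PPT-preserving operations \cite{EVWW}. For that class, $R^*=R$ for every such initial state.

2) No bound on the dimension of the catalyst as a function of $n$ or $\eta$ was used.

\section{Collective observables}
\label{sec:collective}

From here on, constants implied by $O(\cdot)$ depend only on $\sigma$ and the local dimensions. We will often use the gentle measurement bound \cite{Winter}: if $X\ge0$, $\Tr X\le1$, and $\Pi$ is a projector, then $\|X-\Pi X\Pi\|_1\le2\sqrt{\Tr(1-\Pi)X}$.

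\subsection{The fluctuation of a source}

Write $\sigma=\sum_{i=1}^dp_i\kb ii$ with $p_1\ge\cdots\ge p_d>0$. The eigenvectors may be entangled among the parties. Let $\mathcal S$ be the support of $\sigma$, and let $P_u$ project the $u$th copy onto $\mathcal S$. For $i,j\le d$, define
\[
E_{ij}=\sum_{u=1}^N\kb ij_u,\qquad F_{ij}=E_{ij}-Np_i\delta_{ij},\qquad
V=\sum_{i,j}F_{ij}^\dagger F_{ij}.
\]
These operators commute with every $P_u$, and
\begin{equation}
\label{eq:comm}
[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{li}E_{kj}.
\end{equation}
We call $V$ the \emph{fluctuation}. Expanding the product gives $V=\sum_{u,v}V_{uv}$, where $V_{uv}$ is Hermitian, acts on copies $u$ and $v$, and has norm $O(1)$. The terms with $u\ne v$ have mean zero under $\sigma^{\otimes N}$, and
\begin{equation}
\label{eq:meanV}
\Tr\sigma^{\otimes N}V=N(d-|p|^2)\le dN,
\end{equation}
where $|\cdot|$ is the Euclidean norm. Let $\mathcal G_N(x)$ be the span of the eigenvectors of $V$ in $\mathcal S^{\otimes N}$ with eigenvalue at most $x$.

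We need the following standard facts from Schur--Weyl duality \cite{FH}. There is an orthogonal decomposition
\[
\mathcal S^{\otimes N}=\bigoplus_\lambda\,\mathcal U_\lambda\otimes\mathcal M_\lambda
\]
over the partitions $\lambda$ of $N$ into at most $d$ parts. The $E_{ij}$ act irreducibly on $\mathcal U_\lambda$. The permutations act on the $\mathcal M_\lambda$ by pairwise inequivalent irreducible representations, and
\begin{equation}
\label{eq:dim}
\dim\mathcal M_\lambda=\frac{N!}{\lambda_1!\cdots\lambda_d!}\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{\lambda_i+j-i}.
\end{equation}
A vector has \emph{weight} $w$ if each $E_{ii}$ acts on it as $w_i$. Every weight in $\mathcal U_\lambda$ satisfies
\begin{equation}
\label{eq:weights}
\lambda-w=\sum_{i<d}h_i(e_i-e_{i+1})
\end{equation}
with nonnegative integers $h_i$, where the $e_i$ are the coordinate vectors. Let $\mathcal K_\lambda$ be the space of \emph{highest weight vectors} of weight $\lambda$ in $\mathcal S^{\otimes N}$, that is, those annihilated by all $E_{ij}$ with $i<j$. It is the weight-$\lambda$ subspace of $\mathcal U_\lambda\otimes\mathcal M_\lambda$, and is one copy of $\mathcal M_\lambda$. We write $\omega_\lambda$ for the maximally mixed state on $\mathcal K_\lambda$.

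\begin{lemma}
\label{lem:casimir}
On the vectors of weight $w$ in $\mathcal U_\lambda\otimes\mathcal M_\lambda$, the operators $V$ and $\sum_{i<j}E_{ij}^\dagger E_{ij}$ act as scalars. These satisfy
\[
V\ge\max\{|\lambda-Np|^2,\,|w-Np|^2\},\qquad
\sum_{i<j}E_{ij}^\dagger E_{ij}\ge\sum_{i<d}h_i(w_i-w_{i+1}).
\]
Moreover, $[V,E_{ij}]=-2N(p_i-p_j)E_{ij}$. \hfill$\Box$
\end{lemma}

\begin{IEEEproof}
By (\ref{eq:comm}), the operator $\mathsf C=\sum_{i,j}E_{ji}E_{ij}$ commutes with all $E_{kl}$, so it is a scalar on $\mathcal U_\lambda$. Put $f(x)=|x|^2+\sum_{i<j}(x_i-x_j)$. On vectors of weight $w$, (\ref{eq:comm}) gives
\[
\mathsf C=f(w)+2\sum_{i<j}E_{ij}^\dagger E_{ij}.
\]
Evaluation on $\mathcal K_\lambda$ shows that the scalar is $f(\lambda)$. The second inequality now follows from (\ref{eq:weights}), which gives
\[
f(\lambda)-f(w)=|\lambda-w|^2+2\sum_{i<d}h_i(w_i-w_{i+1}+1).
\]
Next, $V=\mathsf C-2N\sum_ip_iE_{ii}+N^2|p|^2$. This yields the commutator, and shows that $V$ acts as
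\[
|\lambda-Np|^2+\sum_{i<j}(\lambda_i-\lambda_j)+2N\sum_{i<d}h_i(p_i-p_{i+1}),
\]
in which all terms are nonnegative. Finally, $V\ge\sum_iF_{ii}^2=|w-Np|^2$.
\end{IEEEproof}

\subsection{Acting on collective observables at low cost}

Call $A$ an \emph{average} if $A=N^{-2}\sum_{u,v}A_{uv}$, where each $A_{uv}$ is Hermitian, has norm at most 1, and acts on copies $u$ and $v$ and on a register held by party 1. This includes averages of operators on single copies. A protocol implements an operation \emph{with error $\eta$} if their outputs, including measurement results, are within $\eta$ in trace norm on every input.

We use three published algorithms.

\begin{itemize}
\item \emph{Simulation} \cite[Theorem 1]{LC}. Let $A=(\langle\phi|\otimes1)W(\ket\phi\otimes1)$ be Hermitian, where $W$ is unitary and $\ket\phi$ is a state of an ancilla. Then $e^{\mathrm itA}$ can be implemented with error $\eta$ by $O(|t|+\log(1/\eta))$ uses of controlled $W$ and $W^\dagger$, all other gates acting on ancillas.

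\item \emph{Phase estimation} \cite[Theorem 11]{BHMT}. Let $\|A\|\le1$ and $J=\sum_{j=0}^{T-1}j\kb jj$. Prepare the register of $J$ in the uniform superposition, apply $e^{\mathrm iJ\otimes A}$, and measure that register in the Fourier basis. On an eigenvector of $A$, this estimates the eigenvalue to within $2\pi/T$ with probability at least $8/\pi^2$.

\item \emph{Search} \cite{BBHT}. The OR of $N$ bits can be computed with $O(\sqrt N)$ quantum queries, with no error if the OR is 0, and with error probability at most $1/2$ otherwise.
\end{itemize}

\begin{lemma}
\label{lem:cheap}
Let $A$ be an average. Each of the following can be implemented with error $O(1/N)$.
\begin{enumerate}
\item The unitary $e^{\mathrm itA}$, at cost $O((|t|+\log N)\log N)$.
\item At cost $O(N^{3/4}\log^2N)$, a measurement whose Kraus operators are functions of $A$, and which estimates the eigenvalue of $A$ to within any fixed multiple of $N^{-3/4}$, except with probability $1/N$.
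\item At cost $O(N^{3/4}\log^2N)$, a test whose Kraus operators are functions of $P_1,\dots,P_N$ and $V$. It accepts with probability at least $1-1/N$ on $\mathcal G_N(N^{5/4}/2)$, and with probability at most $1/N$ on the orthogonal complement of $\mathcal G_N(N^{5/4})$ in $\mathcal H^{\otimes N}$. \hfill$\Box$
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Suppose that party 1 holds an index register with basis $\ket{u,v}$. Let $W_{uv}$ be unitaries acting on copies $u,v$ and on registers of party 1. As in \cite{BCW}, the unitary $W=\sum_{u,v}\kb{u,v}{u,v}\otimes W_{uv}$ can be implemented exactly at cost $O(\log N)$. Indeed, the index register is sent to each of the other parties in turn. Controlled on the index, that party swaps its shares of the one or two indexed copies into a blank buffer, and sends the index and the buffer to party 1. Party 1 applies $W_{uv}$, controlled on the index, and the transfers are then reversed.

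1) Add a qubit at party 1 and take
\[
W_{uv}=\begin{pmatrix}A_{uv}&\sqrt{1-A_{uv}^2}\\ \sqrt{1-A_{uv}^2}&-A_{uv}\end{pmatrix}.
\]
Let $\ket\phi$ be the uniform superposition of the indices, with the added qubit in $\ket0$. Apply the simulation algorithm with $\eta=N^{-2}$.

2) The operator $(J/T)\otimes A$ is an average. Use the construction in 1) to run phase estimation with $T=O(N^{3/4})$. Repeat $O(\log N)$ times and take the median.

3) The $P_u$ commute and may be treated as $N$ bits, a query to which costs $O(\log N)$. Run the search algorithm $\lceil\log_2N\rceil$ times, and reject if it reports a $u$ with $P_u=0$. Next, $V/N^2$ is a constant multiple of an average. Use 2) to estimate $V$ to within $N^{5/4}/8$, and accept if the estimate is at most $3N^{5/4}/4$.
\end{IEEEproof}

\section{Resetting a source of small fluctuation}
\label{sec:reset}

Call $\sigma$ \emph{simple} if its nonzero eigenvalues are distinct. In this section $\sigma$ is simple. In the three lemmas below we also take $d\ge2$ and $N$ large, and we put $g=\min_{i<d}(p_i-p_{i+1})>0$.

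The reset has three stages. The off-diagonal variables are moved into a register of party 1 and discarded, which leaves a highest weight vector. The weight is then given the right distribution. Finally, the first stage is run backwards with a fresh register.

\subsection{Removing the off-diagonal variables}

For each pair $\alpha=(i,j)$ with $i<j$, party 1 holds an oscillator truncated to the levels $0,\dots,T$, where $T=\lceil N^{1/4}/g\rceil$. Its lowering operator is $b_\alpha\ket m=\sqrt m\,\ket{m-1}$. Thus $\|b_\alpha\|=O(N^{1/8})$, and $[b_\alpha,b_\alpha^\dagger]=1$ on the levels below $T$. Let $\ket0$ be the joint ground state. Define
\[
a_\alpha=\frac{E_{ij}}{\sqrt{N(p_i-p_j)}},\qquad
G=\sum_\alpha(a_\alpha b_\alpha^\dagger-a_\alpha^\dagger b_\alpha),\qquad
U_N=e^{\pi G/2}.
\]
The operator $G$ is a sum of $N$ anti-Hermitian terms of norm $O(N^{-3/8})$, each acting on one copy and the oscillators. By Lemma \ref{lem:cheap}, $U_N$ and $U_N^\dagger$ cost $O(N^{5/8}\log N)$.

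Let $\Pi_N$ project onto the sum of those $\mathcal K_\lambda$ with $|\lambda-Np|\le N^{5/8}$.

\begin{lemma}(\emph{Transfer})
\label{lem:cool}
For every unit vector $x\in\mathcal G_N(N^{5/4})$,
\[
\|(1-\Pi_N)U_N(x\otimes\ket0)\|=O(N^{-1/4}).
\]
\hfill$\Box$
\end{lemma}

\begin{IEEEproof}
Put $x_\theta=e^{\theta G}(x\otimes\ket0)$ and $B=\sum_{i<j}(p_i-p_j)b_{ij}^\dagger b_{ij}$. By Lemma \ref{lem:casimir}, $G$ commutes with $V+2NB$. It also commutes with the $P_u$. Since $V$ and $B$ commute and are nonnegative, $x_\theta$ lies in $\mathcal G_N(N^{5/4})$ tensored with the oscillator levels below $T$. In particular,
\begin{equation}
\label{eq:Fsmall}
\|F_{kl}\,x_\theta\|\le N^{5/8}\quad\text{for all }k,l,\theta,
\end{equation}
and $[b_\alpha,G]x_\theta=a_\alpha x_\theta$.

Write $[a_\alpha,G]=-b_\alpha+Z_\alpha$, where
\[
Z_\alpha=\sum_\beta[a_\alpha,a_\beta]\,b_\beta^\dagger-\sum_\beta\bigl([a_\alpha,a_\beta^\dagger]-\delta_{\alpha\beta}\bigr)b_\beta .
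\]
By (\ref{eq:comm}), each of $[a_\alpha,a_\beta]$ and $[a_\alpha,a_\beta^\dagger]-\delta_{\alpha\beta}$ is a linear combination of the $F_{kl}$ with coefficients $O(1/N)$. The only case that involves diagonal operators is
\[
[a_{ij},a_{ij}^\dagger]-1=\frac{F_{ii}-F_{jj}}{N(p_i-p_j)} .
\]
Hence (\ref{eq:Fsmall}) gives $\|Z_\alpha x_\theta\|=O(N^{-1}N^{5/8}N^{1/8})=O(N^{-1/4})$.

Now let $y(\theta)=e^{-\theta G}(b_\alpha\cos\theta-a_\alpha\sin\theta)\,x_\theta$. Then $y(0)=0$, and the two commutators above give
\[
y'(\theta)=-(\sin\theta)\,e^{-\theta G}Z_\alpha x_\theta .
\]
Integrating, we get $\|a_\alpha x_{\pi/2}\|=\|y(\pi/2)\|=O(N^{-1/4})$. Consequently
\begin{equation}
\label{eq:raise}
\sum_{i<j}\|E_{ij}x_{\pi/2}\|^2=O(N^{1/2}).
\end{equation}

The space $\mathcal G_N(N^{5/4})$ is an orthogonal sum of weight spaces, indexed by pairs $(\lambda,w)$. By Lemma \ref{lem:casimir}, both $\lambda$ and $w$ are within $N^{5/8}$ of $Np$ for each such pair. The spaces with $w=\lambda$ are therefore in the range of $\Pi_N$. On each of the others, some $h_i\ge1$ and all $w_i-w_{i+1}\ge gN/2$, so $\sum_{i<j}E_{ij}^\dagger E_{ij}\ge gN/2$. By (\ref{eq:raise}), the component of $x_{\pi/2}$ in these other spaces has squared norm $O(N^{-1/2})$.
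\end{IEEEproof}

\subsection{The image of the memoryless source}

Let $q_N$ be the multinomial distribution of the letter counts in $N$ independent draws from $p$. Let $q'_N$ be $q_N$ conditioned on $|\lambda-Np|\le N^{5/8}$. For large $N$, it is supported on partitions. Chebyshev's inequality gives $\|q'_N-q_N\|_1=O(N^{-1/4})$. Define
\[
\Omega_N=\sum_\lambda q'_N(\lambda)\,\omega_\lambda,\qquad
\Gamma=\prod_{i<j}(p_j/p_i)^{b_{ij}^\dagger b_{ij}},\qquad
\gamma_N=\frac{\Gamma}{\Tr\Gamma}.
\]

\begin{lemma}(\emph{Reverse transfer})
\label{lem:heat}
\[
\bigl\|U_N^\dagger(\Omega_N\otimes\gamma_N)U_N-\sigma^{\otimes N}\otimes\kb00\bigr\|_1=O(N^{-1/8}).
\]
\hfill$\Box$
\end{lemma}

\begin{IEEEproof}
Let $X=U_N(\sigma^{\otimes N}\otimes\kb00)U_N^\dagger$. We compare $X$ with $\Omega_N\otimes\gamma_N$.

The state $\sigma^{\otimes N}$ acts on vectors of weight $w$ as $p^w=\prod_ip_i^{w_i}$, so it commutes with $V$. By (\ref{eq:meanV}), its mass outside $\mathcal G_N(N^{5/4})$ is at most $dN^{-1/4}$. Lemma \ref{lem:cool} then shows that $Y=\Pi_NX\Pi_N$ has trace $1-O(N^{-1/4})$. Thus $\|X-Y\|_1=O(N^{-1/8})$.

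The operator $E_{ij}$ multiplies the eigenvalue of $\sigma^{\otimes N}$ by $p_i/p_j$, while $b_{ij}^\dagger$ multiplies that of $\Gamma$ by $p_j/p_i$. Hence $U_N$ commutes with $\sigma^{\otimes N}\otimes\Gamma$. Since $\kb00\le\Gamma$, we obtain $X\le\sigma^{\otimes N}\otimes\Gamma$, and therefore
\[
Y\le\sum_{|\lambda-Np|\le N^{5/8}}p^\lambda(\dim\mathcal M_\lambda)\,\omega_\lambda\otimes\Gamma .
\]
Put $z=\prod_{i<j}(1-p_j/p_i)$. Summing the geometric series gives $z\Tr\Gamma\le1$. For $\lambda$ in the above range, (\ref{eq:dim}) gives
\[
p^\lambda\dim\mathcal M_\lambda=(1+O(N^{-3/8}))\,z\,q_N(\lambda).
\]
So for some $\eta=O(N^{-1/4})$, we have both $Y\le(1+\eta)\,\Omega_N\otimes\gamma_N$ and $\Tr Y\ge1-\eta$. The positive operator $(1+\eta)\,\Omega_N\otimes\gamma_N-Y$ has trace at most $2\eta$. It follows that $\|Y-\Omega_N\otimes\gamma_N\|_1\le3\eta$.
\end{IEEEproof}

\subsection{Overwriting the type}

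We do not measure the weight exactly. It is enough to learn it to an accuracy much finer than $\sqrt N$, the scale on which it should fluctuate.

\begin{lemma}(\emph{Padding})
\label{lem:pad}
Let $\ell=\lceil N^{3/4}\rceil$ and $M=N+\ell$. There is a protocol of cost $O(N^{3/4}\log^2N)$ that maps every state supported on the range of $\Pi_N$ to within $O(N^{-1/4})$ of $\Omega_M$. \hfill$\Box$
\end{lemma}

\begin{IEEEproof}
Use Lemma \ref{lem:cheap} to estimate $E_{ii}$ for each $i<d$ to within $N^{1/4}$. Round the estimates, and complete them to an integer vector $\hat\lambda$ with sum $N$. Party 1 draws $\zeta$ independently from $q'_M$ and sets $\kappa=\zeta-\hat\lambda$. If $\kappa$ is a partition of $\ell$, party 1 distributes $\ell$ new copies in the state $\omega_\kappa$; otherwise it distributes $\sigma^{\otimes\ell}$. The parties then permute all $M$ copies at random. The cost is as claimed, and we may ignore the implementation error of $O(1/N)$.

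The Kraus operators of the estimation are scalars on each $\mathcal K_\lambda$. On $\mathcal K_\lambda$ we have $|\hat\lambda-\lambda|=O(N^{1/4})$, except with probability $O(1/N)$. When this bound holds, $\kappa=\ell p+O(N^{5/8})$, which is a partition for large $N$. So the outcomes for which $\kappa$ is not a partition have total probability $O(1/N)$.

Fix an outcome for which $\kappa$ is a partition. From the definition of highest weight vectors, $\mathcal K_\lambda\otimes\mathcal K_\kappa\subseteq\mathcal K_{\lambda+\kappa}$. By Schur's lemma, the random permutation removes the blocks of the state that connect different values of $\lambda$. It turns the diagonal block for $\lambda$ into a multiple of $\omega_{\lambda+\kappa}$. Up to an error of $O(1/N)$, the output is thus the mean of $\omega_{\zeta+\lambda-\hat\lambda}$ over the event $|\lambda-\hat\lambda|=O(N^{1/4})$. Here $\lambda$ has the weight distribution of the input, and $\zeta$ is independent of $(\lambda,\hat\lambda)$.

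It remains to see that such a shift hardly changes $q'_M$. Under $q_M$, condition on all counts other than the $i$th and the $j$th. The $i$th count is then binomial with $m=\zeta_i+\zeta_j$ trials. A binomial distribution is unimodal, so its $\ell_1$ distance from its unit shift is twice its largest probability, which is $O((1+m)^{-1/2})$. Averaging over $m$ shows that a shift by $e_i-e_j$ changes $q_M$ by $O(M^{-1/2})$. The vector $\lambda-\hat\lambda$ is a sum of $O(N^{1/4})$ such shifts, and $\|q'_M-q_M\|_1=O(N^{-1/4})$. The lemma follows.
\end{IEEEproof}

\subsection{The reset}

Let $Q_N$ project onto the orthogonal complement of $\mathcal G_N(N^{5/4}/2)$ in $\mathcal H^{\otimes N}$.

\begin{proposition}(\emph{Reset})
\label{prop:reset}
Let $\sigma$ be simple. For each $N$ there is a protocol $\mathcal R_N$ such that, for every source $\mu$,
\[
\|\mathcal R_N(\mu)-\sigma^{\otimes N}\|_1=O(N^{-1/8}),
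\]
and the expected cost is $O(N^{7/8}+N\Tr\mu Q_N)$. \hfill$\Box$
\end{proposition}

\begin{IEEEproof}
For bounded $N$, party 1 simply distributes $\sigma^{\otimes N}$. For large $N$, the protocol is as follows.
\begin{enumerate}
\item Run the test of Lemma \ref{lem:cheap}. If it rejects, discard the copies, let party 1 distribute $\sigma^{\otimes N}$, and stop.
\item Apply $U_N$ with the oscillators in $\ket0$, and discard the oscillators.
\item Apply the protocol of Lemma \ref{lem:pad}.
\item Apply $U_M^\dagger$ with fresh oscillators in the state $\gamma_M$. Discard the oscillators and $\ell$ of the copies.
\end{enumerate}
If $d=1$, steps 2 to 4 are omitted.

The test rejects with probability at most $\Tr\mu Q_N+O(1/N)$, and a rejection costs $c_0N$. Everything else costs $O(N^{3/4}\log^2N)$. This proves the bound on the expected cost.

On rejection the output is exact. The subnormalized state on acceptance has mass $O(1/N)$ outside $\mathcal G_N(N^{5/4})$. It is therefore within $O(N^{-1/2})$ of a positive operator supported on that space. If $d=1$, the latter is a multiple of $\sigma^{\otimes N}$ and we are done. If $d\ge2$, apply Lemmas \ref{lem:cool}, \ref{lem:pad}, and \ref{lem:heat} to steps 2, 3, and 4, respectively, the last with $M$ in place of $N$. The errors add up to $O(N^{-1/8})$.
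\end{IEEEproof}

\emph{Remark}: The output of $\mathcal R_N$ is nearly correct whatever the source. Mismatch shows up only as a penalty in the cost, just as a mismatched guesser always finds the answer but needs more guesses.

\section{Decorrelating an arbitrary source}
\label{sec:stitch}

A weakly almost i.i.d.\ source need not have small fluctuation at the full length $N$. We therefore reset short blocks first and then stitch them together in pairs. This works because two good blocks have small fluctuation jointly, however they are correlated.

\subsection{Simple states}

\begin{lemma}(\emph{Two blocks})
\label{lem:two}
Let $N=n_1+n_2$. Suppose that the marginals of $\mu$ on the first $n_1$ and the last $n_2$ copies are within $\eta$ of $\sigma^{\otimes n_1}$ and $\sigma^{\otimes n_2}$, respectively. Then $\Tr\mu Q_N\le4\eta+O(N^{-1/8})$. \hfill$\Box$
\end{lemma}

\begin{IEEEproof}
Let $\Pi$ project onto $\mathcal G_{n_1}(N^{9/8})\otimes\mathcal G_{n_2}(N^{9/8})$. By (\ref{eq:meanV}), Markov's inequality, and the union bound,
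\[
\Tr\mu(1-\Pi)\le2\eta+dN^{-1/8}.
\]
Each $F_{ij}$ is the sum of the corresponding operators for the two blocks. Hence $V\le2V_1+2V_2$, where $V_1$ and $V_2$ are the fluctuations of the blocks. So a unit vector $x$ in the range of $\Pi$ has $\langle x|V|x\rangle\le4N^{9/8}$. As $x\in\mathcal S^{\otimes N}$, this gives $\|Q_Nx\|^2\le8N^{-1/8}$. For any unit vector $\psi$, we then have
\[
\|Q_N\psi\|^2\le2\|Q_N\Pi\psi\|^2+2\|(1-\Pi)\psi\|^2\le16N^{-1/8}+2\|(1-\Pi)\psi\|^2 .
\]
Average this over a spectral decomposition of $\mu$.
\end{IEEEproof}

\begin{proposition}(\emph{Cost under mismatch})
\label{prop:tree}
Let $\sigma$ be simple. There is a constant $c$ such that, for $2\le k<N$, one protocol has error at most $cN^{-1/8}$ and expected cost at most
\[
cN\bigl(k^{-1/8}+\varepsilon_k(\mu,\sigma)\bigr)
\]
in converting any source $\mu$ to $\sigma^{\otimes N}$. \hfill$\Box$
\end{proposition}

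\begin{IEEEproof}
First pass to the center $\bar\mu$. Let $J\ge1$ be the least integer with $N/2^J\le k$. Halve the set of copies $J$ times, as evenly as possible. This gives a binary tree whose blocks at depth $j$ have size $\lfloor N/2^j\rfloor$ or $\lceil N/2^j\rceil$. The blocks at depth $J$ have size at most $k$, and those at depth $j<J$ have size at least $2^{J-1-j}k$. For $j=J-1,\dots,0$ in this order, apply the reset to every block at depth $j$.

The last reset acts on all $N$ copies, which gives the bound on the error. To bound the cost, observe that a reset of one block leaves the marginal of a disjoint block unchanged.

Each block at depth $J$ has a marginal within $\varepsilon_k(\mu,\sigma)$ of a tensor power of $\sigma$. By Lemma \ref{lem:two} and Proposition \ref{prop:reset}, the resets at depth $J-1$ have expected cost $O(k^{-1/8}+\varepsilon_k(\mu,\sigma))$ per copy. Now take a block of size $m$ at depth $j<J-1$. Both its halves have been reset, so their marginals are within $O(m^{-1/8})$ of tensor powers of $\sigma$. Its own reset thus has expected cost $O(m^{-1/8})$ per copy. These contributions add up to
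\[
\sum_{j<J-1}O\bigl((2^{J-1-j}k)^{-1/8}\bigr)=O(k^{-1/8})
\]
per copy.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:decor}}

\begin{IEEEproof}
Let $\sigma$ be arbitrary. Choose a traceless Hermitian $\Delta$, supported on $\mathcal S$ and diagonal in the basis $\ket i$, with distinct diagonal entries and small enough that $\sigma\pm\Delta\ge0$. (If $d=1$, then $\Delta=0$.) The state $\sigma_t=\sigma+t\Delta$ is simple for all small $t>0$. Fix such a $t<1$ with $2c_0t\le\delta^2/8$.

Consider two channels on one copy. The first replaces the copy by $\sigma+\Delta$ with probability $t$, and maps $\sigma$ to $\sigma_t$. The second replaces it by $\sigma-\Delta$ with probability $t/(1+t)$, and maps $\sigma_t$ to $\sigma$. Each has expected cost at most $c_0t$.

Apply the first channel independently to every copy. It commutes with permutations and contracts the trace norm, so the resulting source $\mu'$ has $\varepsilon_k(\mu',\sigma_t)\le\varepsilon_k(\mu,\sigma)$. Next run the protocol of Proposition \ref{prop:tree} for $\sigma_t$, whose constant we call $c$. Finally apply the second channel independently to every copy.

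Choose $k\ge2$ and $\varepsilon$ so that $c(k^{-1/8}+\varepsilon)\le\delta^2/8$. Choose $N_0>k$ so that $cN_0^{-1/8}\le\delta/2$. If $N\ge N_0$ and $\varepsilon_k(\mu,\sigma)\le\varepsilon$, the error is at most $\delta/2$ and the expected cost is at most $\delta^2N/4$.

Modify the protocol so that it stops and outputs a fixed product state whenever it is about to exceed $\delta N$ transmitted qubits. By Markov's inequality, this happens with probability at most $\delta/4$. The output therefore changes by at most $\delta/2$ in trace norm.
\end{IEEEproof}

\section{Examples}
\label{sec:examples}

We now apply the protocol to two kinds of uncertainty sets.

\subsection{Families of small radius}

In guessing, a universal strategy exists when the radius of the family grows sublinearly \cite{Sun}. The same holds for decorrelation.

\begin{proposition}
Let $\mathbb T_N$ be a set of sources on $N$ copies with radius $C_N$ about $\sigma$.
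\begin{enumerate}
\item If $C_N=o(N)$, there are protocols of cost $o(N)$ that convert every member of $\mathbb T_N$ to $\sigma^{\otimes N}$, with uniformly vanishing error.
\item If $\sigma$ is simple, error $O(N^{-1/8})$ can be attained with expected cost $O(N^{9/10}(1+C_N)^{1/10})$ on all of $\mathbb T_N$.
\item If $\sigma$ has full rank, then $C_N=o(N)$ if and only if $\sup_{\mu\in\mathbb T_N}\varepsilon_2(\mu,\sigma)\to0$. \hfill$\Box$
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
1) Combine Proposition \ref{prop:mismatch} with Theorem \ref{thm:decor}, and let $\delta$ decrease slowly.

2) If $N$ is bounded or $1+C_N\ge N$, replace all the copies. Otherwise, use Propositions \ref{prop:mismatch} and \ref{prop:tree} with $k=\lceil(N/(1+C_N))^{4/5}\rceil$.

3) The ``only if'' part is in Proposition \ref{prop:mismatch}. For the converse, let $\lambda$ be the random partition obtained by measuring the Schur--Weyl decomposition on $\bar\mu$. By Lemma \ref{lem:casimir} and the expansion of $V$ into the $V_{uv}$,
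\[
\mathbb E|\lambda-Np|^2\le\Tr\bar\mu V=O\bigl(N+N^2\varepsilon_2(\mu,\sigma)\bigr)=o(N^2).
\]
By Schur's lemma, $\bar\mu$ is block diagonal in $\lambda$ and maximally mixed on each $\mathcal M_\lambda$. With (\ref{eq:dim}) and Stirling's formula, this gives
\[
S(\bar\mu)\ge\mathbb E\log\dim\mathcal M_\lambda=NS(\sigma)-o(N).
\]
Also $-\Tr\bar\mu\log\sigma^{\otimes N}=-N\Tr\bar\mu^{(1)}\log\sigma=NS(\sigma)+o(N)$. Hence $L(\mu,\sigma)=o(N)$, uniformly on $\mathbb T_N$.
\end{IEEEproof}

\subsection{Arbitrarily varying sources}

Let $\rho_1,\dots,\rho_a$ be states of one shared system, and let $\mathcal E$ be their convex hull. The parties receive $\rho_{x_1}\otimes\cdots\otimes\rho_{x_N}$ for an unknown sequence $x^N$. Call $r$ achievable if protocols of cost $o(N)$ convert this source to $\sigma^{\otimes\lfloor rN\rfloor}$, with an error that vanishes uniformly in $x^N$.

\begin{proposition}
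The supremum of the achievable rates is $\inf_{\rho\in\mathcal E}R_q(\rho\to\sigma)$. \hfill$\Box$
\end{proposition}

\begin{IEEEproof}
For $\rho\in\mathcal E$, the state $\rho^{\otimes N}$ is a mixture of the possible sources. This gives the upper bound.

Let $r$ be less than the infimum, and fix $\delta>0$. For each $\rho\in\mathcal E$, Theorem \ref{thm:decor} with target $\rho$ provides $k_\rho$ and $\varepsilon_\rho$. The open trace-norm balls of radius $\varepsilon_\rho/(2k_\rho)$ about the points $\rho$ cover the compact set $\mathcal E$. Fix a finite subcover.

The parties pick $\lceil\sqrt N\rceil$ copies at random and make informationally complete local measurements on them. By Chebyshev's inequality, this yields an estimate in $\mathcal E$ whose distance from $N^{-1}\sum_u\rho_{x_u}$ tends to zero in probability, uniformly in $x^N$. They select a ball of the subcover that contains the estimate. Let $\rho$ be its midpoint.

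Given the chosen positions and the outcomes, the remaining copies are still in a product state, and the average of their factors has changed by $o(1)$. Sampling $k_\rho$ of them with or without replacement makes a difference of $o(1)$. So, with probability tending to 1, their mismatch of order $k_\rho$ with respect to $\rho$ is at most $\varepsilon_\rho/2+o(1)$. The parties decorrelate them by Theorem \ref{thm:decor} and run a protocol for $\rho$ of rate greater than $r$. The cost is at most $\delta N+o(N)$ and the error at most $\delta+o(1)$. Now let $\delta$ decrease slowly.
\end{IEEEproof}

\section{Concluding remarks}
\label{sec:conclusion}

Let us return to Alice and Bob. Suppose that a device hands them two pairs at a time, each in a distillable mixed state $\sigma$, with some correlation between the two. They could obtain independent pairs by throwing away one of every two. By Proposition \ref{prop:mismatch} and Theorem \ref{thm:decor}, they need to give up only a vanishing fraction, and they can use the same protocol whatever the correlation is. The correlations left by a reused catalyst are removed in the same way. This is why a catalyst cannot improve on the ordinary rate.

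One case is not settled here. If $\rho$ is undistillable and no quantum communication at all is permitted, Theorem \ref{thm:main} shows only that the catalytic and marginal rates lie between $R$ and $R_q$. Any advantage that a catalyst gives to a bound entangled state can thus also be obtained from a sublinear number of Bell pairs. We do not know whether such an advantage occurs. We have also made no attempt to optimize the exponents in the cost and the error.

\end{document}
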